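\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bd}{\bar\partial}
\newcommand{\et}{\epsilon_t}

\begin{document}

\begin{center}
{\large\bf Axial and polar stability of anisotropic spacetimes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
We study nonradial perturbations of static, spherically symmetric spacetimes whose source has unequal radial and tangential pressures $p_r$ and $p_t$. For both parities and every $l\ge2$, we reduce the linearized Einstein--fluid equations to an explicit symmetric system, whose energy decides stability. When the anisotropy direction is normal to layers carried by the fluid, as assumed implicitly in earlier axial studies, the axial sector is always stable. We prove that a star of this kind which obeys a Schwarzschild-type condition is stable in both sectors if and only if $p_t\le p_r$ everywhere. We then treat fluids with vanishing radial pressure. The Florides star and the Joshi--Malafarina--Narayan naked singularity are both unstable to polar perturbations for every $l\geq 2$, with growth rates above the orbital frequency. If the singularity is timelike, the growth rate is unbounded even at fixed $l$.

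\section{Introduction}

Fluids with anisotropic pressure are a standard source in general relativity \cite{herrera}. Three of their uses concern us here.

a) \textbf{Stellar interiors:} An excess of tangential pressure allows more compact equilibria \cite{bowers} and can improve radial stability \cite{gleiser}. The star of Florides \cite{florides} is held up by tangential pressure alone.

b) \textbf{Naked singularities:} Collapse with $p_r=0$ can end in the static singular spacetimes of Joshi, Malafarina and Narayan (JMN) \cite{jmn}. These are labelled by a compactness $0<M_o<1$ and are studied as black hole mimickers.

c) \textbf{Thin shells:} A shell with positive surface pressure is a limit of such a fluid. It is unstable in Newtonian theory \cite{bicak}. In relativity it is unstable at large $l$ \cite{yang}, and numerically at all sampled $l\ge2$ \cite{pitre}.

Khamesra and Suneeta \cite{ks} showed that the Florides star, and the JMN spacetime with $M_o\le2/3$, have no growing axial modes when the anisotropy direction is held fixed. They left the polar sector open, expecting it to leave the star stable and make the singularity unstable. Later studies of the JMN spacetime \cite{jmnqnm,jvj} find damped axial ringing numerically and do not treat polar perturbations. For anisotropic and prestressed elastic stars, perturbation equations have been derived under various assumptions on the matter, in the axial \cite{karlovini,rodriguez} and polar \cite{lau,becerra,le} sectors. The polar work consists of numerical mode calculations, and \cite{lau} finds unstable pressure modes in one model. We know of no theorem that establishes the nonradial stability of an anisotropic star in both sectors, or that decides the question raised in \cite{ks}.

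For perfect fluids more is known. Lebovitz \cite{lebovitz} related Newtonian nonradial stability to the Schwarzschild criterion. The relativistic problem was studied in \cite{detweiler,lindblom}, Moncrief gave a gauge invariant Hamiltonian reduction \cite{moncrief}, and a variational principle for growth rates is given in \cite{psw}. Our approach follows the spirit of these works.

We let the anisotropy direction move according to a law with one parameter $\gamma$. The assumption of \cite{ks,jvj} is $\gamma=-1$, and that of \cite{rodriguez,becerra} is $\gamma=1$. Our results include the full metric perturbation and place no bound on compactness.
\begin{itemize}
\item The axial sector is stable if and only if $(1+\gamma)(p_t-p_r)\ge0$ everywhere (Theorem 1).
\item Stability in both sectors requires $\gamma(p_t-p_r)\ge|p_t-p_r|$. For $\gamma<1$ this is also sufficient, under a Schwarzschild-type condition (Theorems 2 and 3).
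\item A fluid with $p_r\equiv0$ has polar instabilities for every $\gamma$ and every tangential equation of state. For $\gamma=-1$ they occur at every $l\ge2$ (Theorem 4).
\end{itemize}

Section 2 describes the matter, and section 3 derives the reduced equations. Section 4 proves the stability criteria, and section 5 treats the two examples of \cite{ks}. We close with a summary.

\section{Anisotropic fluids}

The background and its source are
\begin{gather}
ds^2=-e^{2\nu}dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-\frac{2m}{r}>0,\\
T_{\mu\nu}=(\rho+p_t)u_\mu u_\nu+(p_r-p_t)s_\mu s_\nu+p_tg_{\mu\nu},\label{T}
\end{gather}
where $s^\mu$ is a unit vector orthogonal to $u^\mu$, radial in equilibrium, and $m=4\pi\int_0^r\rho r^2dr$. The fluid fills $0<r<a$, where $\rho>0$, $p_r\ge0$ and $\rho+p_t>0$. We have $p_r(a)=0$, and the exterior is Schwarzschild with mass $M$. All matter coefficients are smooth on $(0,a)$ and continuous up to $r=a$. The centre may be singular.

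Primes and dots denote $\partial_r$ and $\partial_t$. We use the abbreviations
\begin{gather}
w=r\nu',\qquad b=f(1-w),\nonumber\\
\epsilon=8\pi r^2(\rho+p_r),\qquad \et=8\pi r^2(\rho+p_t),\qquad \alpha=\et-\epsilon,\\
\partial=r\partial_r,\qquad \bd=\partial+1+\frac{\epsilon}{2f},\qquad \partial_0=re^{-\nu}\partial_t,\qquad d\sigma=e^{\nu}f^{-1/2}dr.\nonumber
\end{gather}
The background equations are
\begin{equation}
f(1+2w)=1+8\pi r^2p_r,\qquad \partial f=2fw-\epsilon,\qquad 8\pi r^3p_r'=2\alpha-w\epsilon .\label{bg}
\end{equation}
They give $w>0$ and
\begin{equation}
\partial w=(1-w)(1+2w)-\frac1f+\frac{(1+w)\epsilon+2\alpha}{2f},\qquad
\partial b=1-b-\frac{(1-w)\epsilon}{2}-\et .\label{bg2}
\end{equation}
They also give $\int\bd J\,d\sigma=[re^\nu f^{-1/2}J]$ for any function $J$, so $-\bd$ is the adjoint of $\partial$.

We consider adiabatic perturbations generated by a displacement $\xi^\mu$, and write $\Delta=\delta+\pounds_\xi$ for Lagrangian variations. Two constitutive laws are needed.

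\textbf{i) Pressures.} Let the energy $\mathcal U$ of a fluid element be an arbitrary function of its length $\ell$ along $s^\mu$ and its cross-section $\mathcal A$. Then $\rho=\mathcal U/(\ell\mathcal A)$, $p_r=-\mathcal U_{\ell}/\mathcal A$ and $p_t=-\mathcal U_{\mathcal A}/\ell$. In terms of the strains $\theta_1=\Delta\ln\ell$ and $\theta_2=\Delta\ln\mathcal A$,
\begin{equation}
8\pi r^2\Delta\rho=-\epsilon\theta_1-\et\theta_2,\quad 8\pi r^2\Delta p_r=-\Pi_1,\quad 8\pi r^2\Delta p_t=-\Pi_2-\alpha\theta_1 .\label{eos}
\end{equation}
Here $\Pi_I=\sum_Jc_{IJ}\theta_J$, and $c_{IJ}(r)$ is a symmetric $2\times2$ matrix built from the derivatives of $\mathcal U$. For a perfect fluid with adiabatic index $\Gamma_1$, every entry equals $8\pi r^2\Gamma_1p$.

\textbf{ii) Direction.} We use the covariant form of Ericksen's law \cite{ericksen},
\begin{equation}
(\delta^\nu_\mu+u_\mu u^\nu-s_\mu s^\nu)\left[\pounds_us_\nu-\tfrac12(1+\gamma)s^\lambda\pounds_ug_{\lambda\nu}\right]=0,
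\end{equation}
where $\gamma$ may depend on $r$. For $\gamma=-1$, $s_\mu$ is the normal to layers frozen into the fluid. For $\gamma=1$, $s^\mu$ is the tangent to frozen fibres. With $i,j$ denoting indices on the sphere, the linearized law is
\begin{equation}
\Delta s_i=\tfrac12(1+\gamma)f^{1/2}\Delta g_{ri}.\label{dir}
\end{equation}
In the axial sector $\Delta s_i=\delta s_i$, so the condition $\delta s_i=0$ of \cite{ks} is the case $\gamma=-1$. We write
\begin{equation}
\kappa=\tfrac12(1+\gamma)\alpha ,
\end{equation}
which will act as a shear modulus.

\section{Perturbation theory in unconstrained variables}

Fix $l\ge2$ and set
\begin{gather}
L=l(l+1),\qquad m_V=L-2,\qquad P=m_V+2wb,\nonumber\\
\Lambda=L-2b=m_V+\frac{6m}{r}+8\pi r^2p_r>0 .
\end{gather}

\noindent\textbf{(i) Axial perturbations.} Let $\mathcal V_i$ be a divergence-free vector harmonic and $\hat D_i$ the derivative on the unit sphere. In the gauge $h_{ti}=0$ we write
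\[
h_{ri}=ry_0\mathcal V_i,\qquad h_{ij}=-2r^2y_1\hat D_{(i}\mathcal V_{j)},\qquad \xi^i=y_2\mathcal V^i ,
\]
and put $\chi_1=y_0+\partial y_1$ and $\chi_2=y_0+\partial y_2$. By (\ref{dir}), the gauge invariants of Ishibashi and Kodama \cite{ik} are
\[
F_t=r\dot y_1,\qquad F_r=\chi_1,\qquad 8\pi r\tau_t=-\et\dot y_2,\qquad 8\pi r^2\tau_r=-\kappa\chi_2 .
\]
With $D_a$ the derivative in the $t$--$r$ plane, their equations read
\begin{gather*}
r^{-3}D^b\{r^4[D_b(F_a/r)-D_a(F_b/r)]\}-m_Vr^{-2}F_a=-16\pi\tau_a,\\
D_a(rF^a)=0,\qquad D_a(r^3\tau^a)=0 .
\end{gather*}
The $r$ component and the two divergence equations become
\begin{equation}
\partial_0^2y_0=-m_V\chi_1-2\kappa\chi_2,\qquad \partial_0^2y_1=\bd(f\chi_1),\qquad \et\partial_0^2y_2=\bd(f\kappa\chi_2).
\end{equation}
For $X=(y_0,y_1,y_2)$, these are the Euler--Lagrange equations of $\|\dot X\|^2-W[X]$, where
\begin{align}
\|X\|^2&=\int(fy_0^2+m_Vy_1^2+2\et y_2^2)\,r^2e^{-2\nu}d\sigma,\nonumber\\
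W[X]&=\int f(m_V\chi_1^2+2\kappa\chi_2^2)\,d\sigma .\label{Wax}
\end{align}
The $t$ component says that $\dot X$ is orthogonal to all static gauge fields $(-\partial\varphi,\varphi,\varphi)$. The junction conditions at $r=a$ are that $y_1$ and $\chi_1$ are continuous and that $\kappa\chi_2=0$.

\medskip
\noindent\textbf{(ii) Polar perturbations.} We use the Regge--Wheeler gauge \cite{rw}, which is completely fixed for $l\ge2$. The source (\ref{T}) has no trace-free angular part at first order, so a single function $H$ appears in both $h_{tt}$ and $h_{rr}$:
\[
h_{\mu\nu}dx^\mu dx^\nu=\left[H\Big(e^{2\nu}dt^2+\frac{dr^2}f\Big)+2H_1\,dt\,dr+r^2K\,d\Omega^2\right]Y .
\]
We take $\xi^r=r\zeta Y$ and $\xi^i=\eta\hat D^iY$, and drop the scalar harmonic $Y$ from now on. The strains are
\begin{equation}
\theta_1=\tfrac12H+(\bd-w)\zeta,\qquad \theta_2=K+2\zeta-L\eta,\qquad \chi=\zeta+f\partial\eta ,
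\end{equation}
where $\Delta g_{ri}=(r/f)\chi\hat D_iY$. Setting $\Sigma=\kappa\chi$, (\ref{dir}) gives $8\pi rf\,\delta T_{ri}=(\alpha\zeta-\Sigma)\hat D_iY$.

The linearized Einstein tensor in this gauge is standard (cf.\ \cite{thorne,le}). Define $z$ by
\begin{equation}
\partial K=H+(w-1)K+\frac{L}{2f}z+\frac{\epsilon}{f}\zeta .\label{E1}
\end{equation}
The $tr$ equation is then $H_1=r\dot z/f$. The $tt$ equation is
\[
16\pi r^2\delta\rho=-2fr^2K''-(\partial f+6f)\partial K+2\partial(fH)+(2f+L)H+m_VK .
\]
By (\ref{eos}) and (\ref{E1}) it is equivalent to
\begin{equation}
\bd z=H+K-2\et\eta ,\label{E2}
\end{equation}
and the $ti$ equation is the time derivative of (\ref{E2}). The $ri$ and $rr$ equations are
\begin{align}
\partial(H-K)&=f^{-1}\partial_0^2z-2wH+2f^{-1}(\alpha\zeta-\Sigma),\label{E3}\\
2\partial_0^2(K-2z)&=(m_V-16\pi r^2p_r)H-m_VK\nonumber\\
&\quad+2f[(1+w)\partial K-\partial H]-16\pi r^2\delta p_r .\nonumber
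\end{align}
Removing the radial derivatives from the last equation with (\ref{E1}) and (\ref{E3}) leaves
\begin{equation}
2\partial_0^2(K-z)=\Lambda H-PK+wLz+2\Pi_1+4\Sigma .\label{E5}
\end{equation}

The angular conservation law is
\[
\et\partial_0^2\eta-\tfrac12\epsilon H+8\pi r^2\delta p_t+\bd(\alpha\zeta-\Sigma)=0,
\]
which by (\ref{eos}) becomes
\begin{equation}
\et(\partial_0^2\eta-\tfrac12H+w\zeta)=\Pi_2+\bd\Sigma .\label{ang}
\end{equation}
The radial conservation law is
\begin{equation}
\frac\epsilon f\partial_0^2(\zeta+z)-\frac\epsilon2\partial H-\alpha\partial K-\frac Lf(\alpha\zeta-\Sigma)+\mathcal P=0,\label{rad0}
\end{equation}
where, using (\ref{eos}) and the derivative of the last equation of (\ref{bg}),
\begin{align*}
\mathcal P&=8\pi r^2[\partial\delta p_r+w\,\delta(\rho+p_r)-2\delta(p_t-p_r)]\\
&=(2\alpha-w\epsilon)\Big[\frac H2+\Big(\frac{\epsilon}{2f}-w\Big)\zeta\Big]+[\epsilon(\partial w-w)+2\alpha]\zeta\\
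&\quad-w\et\theta_2-(\partial+w)\Pi_1+2\Pi_2 .
\end{align*}
We eliminate $\partial H$, $\partial K$ and $\partial w$ with (\ref{E3}), (\ref{E1}) and (\ref{bg2}). This gives
\begin{align}
\epsilon\,\partial_0^2(\zeta+\tfrac12z)&=\tfrac12\epsilon bH-(\tfrac12\epsilon+\alpha)(bK-\tfrac12Lz)+Q\zeta-(\epsilon+L)\Sigma\nonumber\\
&\quad+f[w\et\theta_2+(\partial+w)\Pi_1-2\Pi_2],\label{rad}
\end{align}
with
\[
Q=\epsilon[1-b(1+w)]+\Lambda\alpha .
\]

The key step is the change of variables to $X=(q,x_1,x_2)$, where
\begin{equation}
q=\frac{K-z}{\Lambda},\qquad x_1=\zeta+\tfrac12z-bq,\qquad x_2=\eta-q .\label{vars}
\end{equation}
In vacuum, $rq$ is proportional to the Zerilli function \cite{zerilli}. The difference of (\ref{E1}) and (\ref{E2}) is
\[
\partial(\Lambda q)=\frac{\Lambda}{2f}z+(w-2)\Lambda q+\frac\epsilon f(\zeta+\tfrac12z)+2\et\eta ,
\]
and (\ref{bg2}) gives $\partial\Lambda=m_V-\Lambda+(1-w)\epsilon+2\et$. We can therefore solve for $z$. Removing $H$ from $\theta_1$ with (\ref{E2}), we also obtain the strains:
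\begin{equation}
\begin{aligned}
z&=2f[(\partial+1-w)q-G],&\qquad \theta_1&=(\partial+1-w)x_1+\tfrac12LG,\\
\chi&=x_1+f(\partial x_2+G),& \theta_2&=2x_1-Lx_2,
\end{aligned}\label{strain}
\end{equation}
where
\[
G=\Lambda^{-1}(\epsilon x_1/f+2\et x_2-m_Vq).
\]
Equation (\ref{E5}) now reads
\[
H=2\partial_0^2q+Pq+(m_V/\Lambda-w)z-(2\Pi_1+4\Sigma)/\Lambda .
\]
We insert this in (\ref{E2}), (\ref{rad}) and (\ref{ang}). In (\ref{rad}) we also use $bK-\frac12Lz=\Lambda(\zeta-x_1)$ and $Q-(\frac12\epsilon+\alpha)\Lambda=-\frac12\epsilon P$. The result is
\begin{align}
2\partial_0^2q&=\bd z-\Big(1-w+\frac{m_V}{\Lambda}\Big)z-(\Lambda+P-2\et)q+2\et x_2+\frac{2\Pi_1+4\Sigma}{\Lambda},\nonumber\\
\epsilon\,\partial_0^2x_1&=\frac{Lm_V\epsilon}{4\Lambda}z+Qx_1+f[w\et\theta_2+(\partial+w)\Pi_1-2\Pi_2]\nonumber\\
&\quad-\frac{\epsilon b}{\Lambda}\Pi_1-L\Big(1+\frac\epsilon\Lambda\Big)\Sigma,\label{sys}\\
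\et\partial_0^2x_2&=\et\Big[\frac{m_V}{2}\Big(q+\frac z\Lambda\Big)-wx_1-\frac{\Pi_1+2\Sigma}{\Lambda}\Big]+\Pi_2+\bd\Sigma .\nonumber
\end{align}
Multiplied by $Lm_V/4$, $1/f$ and $L$ respectively, these are the Euler--Lagrange equations of $\|\dot X\|^2-W[X]$, where
\begin{align}
\|X\|^2&=\int\Big(\frac{Lm_V}{2}q^2+\frac\epsilon fx_1^2+L\et x_2^2\Big)r^2e^{-2\nu}d\sigma,\qquad W[X]=\int\mathcal L\,d\sigma,\nonumber\\
\mathcal L&=\frac{Lm_V}{4}\Big[\frac{z^2}{2f}+(\Lambda+P-2\et)q^2-4\et qx_2\Big]-\Big(\frac Qf+2w\et\Big)x_1^2\nonumber\\
&\quad+2Lw\et x_1x_2+\sum c_{IJ}\theta_I\theta_J+\frac Lf\kappa\chi^2 .\label{Wpol}
\end{align}
The junction conditions at $r=a$ are that $q$ and $z$ are continuous and that $\Pi_1=\Sigma=0$. They make $K$, $H_1$ and $H$ continuous. They also remove the boundary term in the variation of $W$, which is proportional to $\frac14Lm_Vz\,\delta q+\Pi_1\delta x_1+L\Sigma\,\delta x_2$.

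\emph{No constraint remains on $X$.} To see this, take any solution of (\ref{sys}). Define $z$ by (\ref{strain}), $K,\zeta,\eta$ by (\ref{vars}), $H$ by (\ref{E2}), and $H_1=r\dot z/f$. Reversing the steps above gives (\ref{E1}), (\ref{E5}), (\ref{ang}) and (\ref{rad}). Hence the only components of $E^\mu{}_\nu=\delta(G^\mu{}_\nu-8\pi T^\mu{}_\nu)$ that could be nonzero are
\[
E^r{}_r=E_1Y,\qquad E_{ri}=E_2\hat D_iY,\qquad E^i{}_j=E_3Y\delta^i_j .
\]
Equation (\ref{E5}) says that $E_1=-2fE_2/r$. The angular Bianchi identity and (\ref{ang}) give $E_3=-fE_2'-(f'/2+f\nu'+2f/r)E_2$. Therefore
\[
r^2\nabla_\mu E^\mu{}_r=r^2E_1'+r(w+2)E_1-LE_2-2rE_3=(\epsilon-\Lambda)E_2 .
\]
On the other hand, (\ref{rad0}) and (\ref{rad}) differ only through the use of (\ref{E3}), whose residual is $2rE_2$. So $8\pi r^2\delta(\nabla_\mu T^\mu{}_r)=-\epsilon E_2$. The radial Bianchi identity now gives $\Lambda E_2=0$, and all the Einstein equations hold.

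\medskip
\noindent\textbf{(iii) The energy criterion.} In each sector we have an equation $\ddot X=-AX$ in the Hilbert space with norm $\|X\|$. The norm $\|\dot X\|$ involves only gauge invariant Eulerian perturbations, so its growth cannot come from a change of coordinates or a relabelling of the fluid.

Let $\mathcal C$ be the set of fields that are smooth for $r\ne a$, are $C^1$ up to $r=a$ from each side, vanish near $0$ and $\infty$, obey the junction conditions, and have $\|AX\|<\infty$. On $\mathcal C$ the operator $A$ is real and symmetric, with $\langle X,AX\rangle=W[X]$. It therefore has self-adjoint extensions \cite{rs}. Following Wald \cite{wald}, we regard each extension as a possible dynamics, in which the equations and junction conditions hold weakly. Put
\[
\lambda_l^2=-\inf_{X\in\mathcal C}W[X]/\|X\|^2 .
\]
There are two cases.

\emph{Stable: $W\ge0$ on $\mathcal C$.} We take the Friedrichs extension, the finite-energy counterpart of the Dirichlet condition at the centre in \cite{ks}. It is nonnegative. The conserved energy $\|\dot X\|^2+W$ then bounds both of its terms for all time, and no solution grows exponentially.

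\emph{Unstable: $\lambda_l>0$.} Let $0<\lambda<\lambda_l$. For \emph{every} self-adjoint extension, some compact interval in $(-\infty,-\lambda^2)$ has a nonzero spectral projection. Take $X_0\neq0$ in its range. Then $X(t)=e^{t\sqrt{-A}}X_0$ is a solution that tends to zero as $t\to-\infty$, and
\begin{equation}
\|\dot X(t)\|\ge\lambda e^{\lambda t}\|X_0\|\qquad(t\ge0).\label{grow}
\end{equation}
In the axial sector the static gauge fields lie in the kernel of $A$. They are thus orthogonal to $\dot X(t)$, as required. If $\lambda_l=\infty$, (\ref{grow}) holds with $\lambda$ arbitrarily large, and the initial value problem is ill-posed in the sense of Hadamard.

\section{Stellar interiors}

The results of this section hold whether or not the centre is regular. Below, $\varphi$ denotes a nonzero smooth function supported in a small interval inside the fluid.

\medskip
\noindent\textbf{Theorem 1.} \emph{If $(1+\gamma)(p_t-p_r)\ge0$ everywhere, the axial sector is stable for all $l\ge2$. Otherwise $\lambda_l=\infty$ in the axial sector for every $l\ge2$.}

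\smallskip
\noindent\emph{Proof.} If $\kappa\ge0$, (\ref{Wax}) is nonnegative. Otherwise let $\kappa<0$ on the support of $\varphi$, and take $y_0=y_1=0$, $y_2=\varphi\cos(k\ln r)$. As $k\to\infty$ the norm stays bounded, while $W=k^2\int f\kappa\varphi^2d\sigma+O(k)$. \hfill$\square$

\medskip
\noindent\textbf{Theorem 2.} \emph{If $(1-\gamma)(p_t-p_r)>0$ at some radius $r$, the polar sector is unstable for all large $l$, and}
\[
\liminf_{l\to\infty}\frac{\lambda_l^2}{l(l+1)}\ge\frac{e^{2\nu}}{r^2}\,\frac{(1-\gamma)(p_t-p_r)}{2(\rho+p_r)} .
\]

\noindent\emph{Proof.} Take $q=x_2=0$ and $x_1=\varphi$. As $L\to\infty$, $G$ and $z$ are $O(1/L)$ and $\theta_1,\theta_2$ are bounded. Also $\chi=\varphi+O(1/L)$ and $Q=L\alpha+O(1)$. Hence
\[
W=-\tfrac12L\int(1-\gamma)\alpha f^{-1}\varphi^2d\sigma+O(1),\qquad \|X\|^2=\int\epsilon f^{-1}\varphi^2r^2e^{-2\nu}d\sigma .
\]
Now shrink the support of $\varphi$ to the given radius. \hfill$\square$

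\medskip
The mechanisms are familiar: compressed fibres undergo the firehose instability, and compressed layers buckle, as thin shells do \cite{yang}. Together the two theorems show that stability requires
\begin{equation}
\gamma(p_t-p_r)\ge|p_t-p_r| .\label{nec}
\end{equation}
In particular, any anisotropy at all is unstable if $|\gamma|<1$.

For the converse we must exclude convection. We assume that there is a bulk modulus $B(r)>0$ such that, for all $\theta_1,\theta_2$,
\begin{equation}
\sum c_{IJ}\theta_I\theta_J\ge8\pi r^2B(\theta_1+\theta_2)^2,\qquad -B(\rho+p_t-p_r)'\ge(\rho+p_t)^2\nu' .\label{conv}
\end{equation}
For a perfect fluid $B=\Gamma_1p$, and this is exactly the Schwarzschild criterion. Any profile with $(\rho+p_t-p_r)'<0$ satisfies (\ref{conv}) if the matter is stiff enough.

\medskip
\noindent\textbf{Theorem 3.} \emph{Assume (\ref{conv}) and $\gamma<1$. The spacetime is stable in both sectors for all $l\ge2$ if and only if (\ref{nec}) holds everywhere. For $\gamma=-1$ this condition is $p_t\le p_r$.}

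\smallskip
\noindent\emph{Proof.} Necessity has been shown. If (\ref{nec}) holds with $\gamma<1$, then $\alpha\le0$ and $\kappa\ge0$, so Theorem 1 covers the axial sector. For the polar sector we write $\mathcal L$ as a total derivative plus nonnegative terms.

\emph{Step 1: auxiliary variables.} The function $\hat\rho=\rho+p_t-p_r$ is decreasing and is at most $\rho$. Therefore $m\ge\frac{4\pi}{3}r^3\hat\rho$, and
\begin{equation}
\et\le\frac{6m}r+8\pi r^2p_r=\Lambda-m_V .\label{mean}
\end{equation}
Put $n=(1+w)\Lambda-m_V$ and $N=n-(1+w)\et$. By (\ref{mean}), $n\ge N\ge wm_V>0$. With $\hat q=Lq/2$, define $h,u,v$ by
\begin{equation}
u+v=x_1,\qquad (1+w)h-u=\hat q,\qquad \Lambda u+\et v=m_Vh .\label{huv}
\end{equation}
This linear system has determinant $\pm N$, so it has a unique solution. Outside the fluid we set $x_1=x_2=0$. Let
\begin{align}
\bar z&=2wh-\Lambda q,\nonumber\\
J&=m_Vw(1+w)h^2-w\Lambda u^2+w\et v^2-\frac{m_V\Lambda}{L}\hat q^2\label{J1}\\
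&=m_V\Lambda\Big(\frac wn-\frac1L\Big)\hat q^2+\frac{w\et N}{n}v^2 .\label{J2}
\end{align}
The second form follows from $nh=\Lambda\hat q-\et v$ and $nu=m_V\hat q-(1+w)\et v$.

\emph{Step 2: the identity.} We claim that
\begin{align}
\mathcal L&=\bd J+\frac{Lm_V}{8f}(z-\bar z)^2+\frac Lf\kappa\chi^2+2m_Vw^2h^2-\frac{m_V\alpha}{f}(h+v)^2\nonumber\\
&\quad+\Big\{\sum c_{IJ}\theta_I\theta_J-2w\et v(\theta_1+\theta_2)+Sv^2\Big\},\label{id}
\end{align}
where
\[
S=-8\pi r^3w\hat\rho'-\frac\alpha f\Big(\frac{6m}{r}+16\pi r^2p_r-\frac{\et}2\Big).
\]
To prove this, set
\[
\mathcal R=\mathcal L-\bd J-\frac{Lm_V}{8f}(z-\bar z)^2-\frac Lf\kappa\chi^2-\sum c_{IJ}\theta_I\theta_J+2w\et v(\theta_1+\theta_2),
\]
and insert (\ref{strain}). By (\ref{huv}) the coefficient of $G$ is $\Lambda(m_V\hat q-Lwu)$, and all terms in $x_2$ then cancel. The terms with derivatives, apart from $-\bd J$, are
\begin{align*}
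m_V\bar z\,\partial\hat q+2w\et v\,\partial x_1&=2m_Vwh\,\partial[(1+w)h]-2w\Lambda u\,\partial u\\
&\quad+2w\et v\,\partial v-\frac{2m_V\Lambda}{L}\hat q\,\partial\hat q .
\end{align*}
The derivatives of the fields here cancel against those in $\bd J$, computed from (\ref{J1}). Using $\bd\Lambda=m_V+2\et+L\epsilon/(2f)$, we are left with
\begin{align*}
\mathcal R&=m_V\Big(1+\frac{\epsilon-L}{2f}\Big)\hat q^2+m_Vw\Big(\frac Lfh+2u\Big)\hat q+\frac\epsilon f(m_V\hat q-Lwu)x_1\\
&\quad+2w(3-w)\et vx_1-\Big(\frac Qf+2w\et\Big)x_1^2+u^2\bd(w\Lambda)-v^2\bd(w\et)\\
&\quad-m_V\Big[\partial w+w(1+w)\Big(1+\frac{\epsilon}{2f}\Big)+\frac{Lw^2}{2f}\Big]h^2 .
\end{align*}
Substitute $x_1=u+v$ and $\hat q=(1+w)h-u$, and use (\ref{bg}) and (\ref{bg2}). Treating $h,u,v$ as independent, the six coefficients are
\begin{align*}
h^2:&\quad m_V[2w^2-(2\alpha+m_V)/(2f)],\\
hu:&\quad m_V(L/f-2+2w^2),\\
hv:&\quad m_V(1+w)\epsilon/f,\\
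u^2:&\quad \Lambda[(1-w)(1+2w)-L/(2f)],\\
uv:&\quad 2w(1-w)\et-\Lambda[(1+w)\epsilon+2\alpha]/f,\\
v^2:&\quad S-m_V\alpha/f-\et[(1+2w)\epsilon+3\alpha]/(2f).
\end{align*}
These are also the coefficients of
\begin{align*}
&2m_Vw^2h^2-\frac{m_V\alpha}{f}(h+v)^2+Sv^2+(\Lambda u+\et v-m_Vh)\\
&\qquad\times\Big\{\frac{m_V}{2f}h+\Big[(1-w)(1+2w)-\frac L{2f}\Big]u-\frac{(1+2w)\epsilon+3\alpha}{2f}v\Big\}.
\end{align*}
The last product vanishes by (\ref{huv}), which proves (\ref{id}).

\emph{Step 3: signs.} Since $\alpha\le0$ and $\kappa\ge0$, the terms after $\bd J$ on the first line of (\ref{id}) are nonnegative. By (\ref{mean}) and (\ref{conv}), $S\ge w^2\et^2/(8\pi r^2B)$. So the expression in braces in (\ref{id}) is at least
\[
8\pi r^2B\Big(\theta_1+\theta_2-\frac{w\et v}{8\pi r^2B}\Big)^2\geq 0 .
\]
Finally, the first term of (\ref{J2}) is continuous at $r=a$. The second is nonnegative inside the fluid and zero outside. Integrating over the two regions gives
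\[
W\ge a\,[J(a^-)-J(a^+)]\ge0 .
\]
This completes the proof. \hfill$\square$

\medskip
The same argument applies directly to perturbations that are smooth at a regular centre, since the boundary term $rJ$ vanishes there. For $\alpha=0$ it shows that the Schwarzschild criterion suffices for the stability of a relativistic perfect fluid star at all $l\ge2$, the problem studied in \cite{detweiler,lindblom}.

\section{Instability of the Florides star and the naked singularity}

We now take $p_r\equiv0$ as an equation of state, as in \cite{jmn,ks}. This means that $\mathcal U$ depends only on $\mathcal A$ for each element (cf.\ \cite{magli}). Then $c_{11}=c_{12}=0$ and $c_{22}=\Gamma\alpha$, where the tangential adiabatic index $\Gamma(r)$ is arbitrary. Equations (\ref{bg}) give
\begin{equation}
f=\frac{1}{1+2w},\qquad \alpha=\tfrac12w\epsilon>0,\qquad Q=\tfrac12(L+2)w\epsilon .\label{pr0}
\end{equation}
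The angular frequency of a circular geodesic satisfies $\omega_K^2=e^{2\nu}w/r^2$, which equals $M/a^3$ at the surface.

The Florides star is the case of a regular centre, with $\rho$ bounded. The JMN spacetime has $8\pi r^2\rho=M_o$ and
\begin{equation}
f=1-M_o,\qquad e^{2\nu}=f\Big(\frac ra\Big)^{\frac{M_o}{1-M_o}},\qquad \omega_K^2=\frac{M_o}{2a^2}\Big(\frac ra\Big)^{\frac{3M_o-2}{1-M_o}} .\label{jmn}
\end{equation}
Its singularity is timelike for $M_o<2/3$ and null otherwise.

\medskip
\noindent\textbf{(i) Axial perturbations.} By Theorem 1, both spacetimes are axially stable for all $\gamma\ge-1$ and all $0<M_o<1$. For $\gamma=-1$ the waves also decay. Let $\Phi=e^\nu f^{1/2}\chi_1$ and $dr_*=e^{-\nu}f^{-1/2}dr$. The axial equations give\footnote{The term $4\pi r^2\rho$ is missing from the Florides potential in \cite{ks}. This does not change the sign of $V$.}
\[
\ddot\Phi=-A_0\Phi,\qquad A_0=-\partial_{r_*}^2+V,\qquad V=\frac{e^{2\nu}}{r^2}\Big(L-\frac{6m}{r}+4\pi r^2\rho\Big)>0 .
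\]
For the star and for $M_o<2/3$, the centre lies at $r_*=0$, and $V\ge3/r_*^2$ near it. For $M_o\ge2/3$ it lies at $r_*=-\infty$. In each case $A_0$ is essentially self-adjoint \cite{rs}, so no boundary condition has to be chosen.

The singular spectrum of such an operator is carried by the energies at which some solution is subordinate at both endpoints \cite{gilbert}. Since $V$ is integrable at $+\infty$, the solutions at any positive energy $\omega^2$ behave there as combinations of $e^{\pm i\omega r_*}$, and none is subordinate. Zero is not an eigenvalue because $V>0$. The spectrum is therefore purely absolutely continuous.

By the Riemann--Lebesgue lemma, $A_0^{1/2}\Phi(t)\to0$ weakly for any solution of finite energy. On a compact interval $\|A_0^{1/2}\Phi\|$ controls the $H^1$ norm, and $H^1$ embeds compactly in the continuous functions. Thus $\Phi(t)\to0$ locally uniformly.

\medskip
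\noindent\textbf{(ii) Polar perturbations.} Here the outcome is the opposite.

\medskip
\noindent\textbf{Theorem 4.} \emph{Let $p_r\equiv0$. For every $l\ge2$, every $\Gamma$ and every $0<r<a$,}
\begin{align}
\lambda_l^2&\ge\frac{(l-1)l(l+1)(l+2)}{2(l^2+l+4)}\,\omega_K^2(r)\ \ge\ \frac65\,\omega_K^2(r)&&\text{\emph{if} }\gamma=-1,\label{b1}\\
\lambda_l^2&\ge\Big[\frac{l(l+1)}2+1+f(2+w-2\Gamma)\Big]\omega_K^2(r)&&\text{\emph{for any} }\gamma .\label{b2}
\end{align}

\noindent\emph{Proof.} For a constant $\beta$ and a large number $k$, take
\begin{gather*}
x_1=\varphi\cos(k\ln r),\qquad x_2=\beta x_1+\frac{\varphi_2}{k}\sin(k\ln r),\qquad q=\frac{\varphi_0}{k}\sin(k\ln r),\\
\varphi_0=\Lambda^{-1}(\epsilon/f+2\beta\et)\,\varphi .
\end{gather*}
Both $\partial q$ and $G$ equal $\varphi_0\cos(k\ln r)+O(1/k)$, so $z=O(1/k)$. The first bracket in (\ref{Wpol}) is therefore $O(1/k)$. The strain $\theta_1$ does not enter, because $c_{11}=c_{12}=0$.

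For (\ref{b1}), choose $\beta=2/L$ and $\varphi_2=0$. Then $\theta_2=0$, and $\kappa=0$ since $\gamma=-1$. Up to terms of order $1/k$, (\ref{pr0}) gives
\begin{align*}
\mathcal L&=-\Big(\frac Qf-2w\et\Big)x_1^2=-\frac{w\epsilon}{2}[m_V+2w(L+1)]\,x_1^2,\\
\|X\|^2&=\int\frac\epsilon L[L+4+2w(L+1)]\,x_1^2\,r^2e^{-2\nu}d\sigma .
\end{align*}
Letting $k\to\infty$ and then shrinking the support of $\varphi$, we get
\[
\lambda_l^2\ge\frac L2\,\frac{m_V+2w(L+1)}{L+4+2w(L+1)}\,\omega_K^2\ge\frac{Lm_V}{2(L+4)}\,\omega_K^2 .
\]
The last coefficient increases with $L$ and equals $6/5$ at $l=2$.

For (\ref{b2}), choose $\beta=0$ and $\varphi_2=-\varphi/f-\varphi_0$. Then $\chi=O(1/k)$, so the term in $\kappa$ drops out for any $\gamma$. Up to terms of order $1/k$,
\[
\mathcal L=\Big(4\Gamma\alpha-\frac Qf-2w\et\Big)x_1^2,\qquad \|X\|^2=\int\frac\epsilon f\,x_1^2\,r^2e^{-2\nu}d\sigma .
\]
The same limits give (\ref{b2}). \hfill$\square$

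\medskip
Both spacetimes are thus unstable for every $\gamma$, whichever self-adjoint boundary condition is imposed at the centre. For $\gamma=-1$, every multipole $l\geq2$ has $\lambda_l^2\ge6M/(5a^3)$. The bounds grow without limit with $l$, so the full linear problem is ill-posed for the star as well as for the singularity.

\medskip
\noindent\textbf{(iii) What distinguishes the singularity.} Let $\gamma=-1$, $\Gamma\ge0$, and fix $l$. For the JMN spacetime with $M_o<2/3$, (\ref{jmn}) shows that $\omega_K\to\infty$ as $r\to0$. Hence $\lambda_l=\infty$, and even the quadrupole problem is ill-posed.

In the other cases $\lambda_l$ is finite. To see this, drop the nonnegative terms in $z^2$ and $\theta_2^2$ from (\ref{Wpol}). What remains contains no derivatives. Away from the centre it is bounded by a multiple of the integrand of $\|X\|^2$. For $M_o\ge2/3$ this also holds near the centre, where the coefficients are constant and $r^2e^{-2\nu}$ is bounded below. At a regular centre, $w$, $\epsilon$ and $\et$ are $O(r^2)$, and $\Lambda+P-2\et\to2m_V\geq 8$. Using $4\et|qx_2|\le q^2+4\et^2x_2^2$, we find $\mathcal L\ge-Cr^2\epsilon(x_1^2+x_2^2)$ there for some constant $C$. In both cases $W\ge-C'\|X\|^2$.

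\section{Summary}

We have extended the axial mode analysis of \cite{ks} to an energy criterion for all perturbations with $l\ge2$, with a dynamical direction of anisotropy. For the matter model implicit in that work, a star obeying (\ref{conv}) is stable exactly when $p_t\le p_r$. An excess of tangential pressure, which can help radial stability, always destroys nonradial stability in this model.

We have also answered the question left open in \cite{ks}. The naked singularity is unstable for all $0<M_o<1$, as expected there, but so is the Florides star. The polar sector separates the timelike singularity from the star in a different way: its growth rate is unbounded at each fixed $l$.

Our results are linear and do not cover $l=0,1$. For fibres under tension ($\gamma\ge1$, $p_t>p_r$) with nonzero radial stiffness, the energy criterion applies, but we have not determined the sign of the polar energy. The theorems also depend on the matter model of section 2. They do not apply to a collisionless Einstein cluster, whose perturbed stress need not have the form (\ref{T}), or to media with gradient energy \cite{cadogan}, which may suppress short wavelengths. Whether such matter can give a stable source for the Florides or JMN metrics remains open.

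\end{document}
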